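\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\begin{document}
\begin{center}
{\bf Comment on the ratio $|\mu(p)/\mu(n)|$: the sign and size of its deviation\\
from 3/2 in constituent models and in heavy quark QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8pt

Leinweber, Thomas and Young [1] argued from chiral symmetry that $R=|\mu(p)/\mu(n)|$ is close to 3/2 by accident. They contrasted QCD with the constituent model, where they took $R$ to be 3/2 at every quark mass. Morpurgo [2] accepted the accident, but replied that only an additive model need keep $R$ fixed. He traced the observed value to a cancellation among the parameters of the general QCD parameterization (GP) [3]. Those parameters are fitted, so his argument leaves open which models really depart from 3/2, in which direction, and by how much.

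I answer these questions at the first relativistic order, $1/c^2$. For a class of potentials that includes Coulomb plus linear, and for any mixture of scalar and vector forces, $R$ is strictly larger than 3/2, and the excess lies between explicit bounds. For QCD with heavy degenerate quarks this gives
\begin{equation}
R=\frac32+C\alpha_s^2+O(\alpha_s^3\ln\alpha_s),\qquad \frac5{54}\le C\le\frac19 .
\label{qcd}
\end{equation}

In the GP, apart from terms with the photon on a closed quark loop, the moments of the nucleons and $\Delta$'s are expectation values in the usual spin-flavor states of
\[
[\alpha Q_1+\delta(Q_2+Q_3)]\sigma_{1z}+[\beta Q_1+\gamma(Q_2+Q_3)]\sigma_{1z}(\bv\sigma_2\cdot\bv\sigma_3)+\text{cyclic}.
\]
One has [4]
\begin{equation}
\begin{gathered}
\mu(p)=\alpha-3\beta-2\gamma,\qquad \mu(n)=-\tfrac23(\alpha-\delta-2\beta+2\gamma),\\
\mu(\Delta^+)=\alpha+2\delta+\beta+2\gamma .
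\end{gathered}
\label{gp}
\end{equation}
Hence $R-3/2=g_3/|\mu(n)|$, where $g_3=\delta-\beta-4\gamma$. Experimentally $g_3=-0.077$ nuclear magnetons. Below I measure moments in units of $e/2m$, with $m$ the quark mass.

The operators needed at order $1/c^2$ are known. For electromagnetic bound states, including the recoil of the center of mass, they were derived by Hegstrom [5] and by Wienczek, Puchalski and Pachucki [6], whose transformation I use. Gluon exchange currents have been evaluated in particular quark models, for instance in [7]. The closest work is by Ha and Durand [8]. They made the minimal substitution in the baryon Hamiltonian obtained from the Wilson loop, evaluated the corrections with Gaussian trial functions, and found the effect of orbital mixing negligible in their calculation. Their result contains the Coulomb case of the term $\Gamma/6$ below, but not the recoil term $T/54$. Orbital mixing is of the same order in $1/c^2$ as these two terms, and it depends on the full three-body Green function. The new step here is to bound it for the exact wave function, uniformly in the potential and in the mass.

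Consider three quarks of equal mass $m$ and spins $\bv s_i=\bv\sigma_i/2$ in a uniform field $\bv B$. I absorb $e$ in the field and put $\bv\pi_i=\bv p_i-Q_i\bv A(\bv r_i)$, with $\bv A=\bv B\times\bv r/2$. Let $\bv r_{ij}=\bv r_i-\bv r_j$, $x_1=r_{23}^2$, $x_2=r_{31}^2$ and $x_3=r_{12}^2$. The static potential is
\begin{equation}
V=v(x_1)+v(x_2)+v(x_3)+w(x_1+x_2+x_3),
\label{pot}
\end{equation}
where $v'$ and $w'$ are completely monotone on $(0,\infty)$. This means $(-d/dx)^kv'\ge0$ for all $k\ge0$, and likewise for $w'$. The pair potential may thus be any positive combination of $r^p/p$ with $-1\le p\le2$, of $\ln r$ and of $-e^{-br}/r$. The function $w$ allows a hypercentral three-body force.

I assume that $V$ is no more singular than the Coulomb potential, and that the internal nonrelativistic Hamiltonian $H_0$ has an isolated lowest eigenvalue $E$. Its normalized eigenfunction $\psi$ is then a positive symmetric function of the $x_k$. Both $\psi$ and its gradient decay exponentially in mean square. Averages $\langle\cdots\rangle$ refer to $\psi$.

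Through order $1/c^2$ the Hamiltonian is
\begin{equation}
\begin{gathered}
H=\sum_i\frac{\bv\pi_i^2}{2m}+V-\sum_i\frac{Q_i}{m}\,\bv s_i\cdot(1+\kappa+\zeta_i)\bv B+\frac1{m^2}\sum_i\bv s_i\cdot\bv O_i+H',\\
\bv O_i=-\tfrac12\nabla_iV\times\bv\pi_i+\sum_{j\ne i}h(r_{ij})\,\bv r_{ij}\times(\bv\pi_i-\bv\pi_j).
\end{gathered}
\label{ham}
\end{equation}
The first term of $\bv O_i$ is the Thomas precession, fixed by Lorentz invariance [9]. In the second, $h$ is any nonnegative function. If $V_{\rm v}(r)$ is the part of the pair potential due to vector exchange, then $h=V_{\rm v}'/r$; scalar exchange does not contribute to $h$. The constant $\kappa>-1$ is the quark anomalous moment. The tensor $\zeta_i$ is any spin and flavor independent operator of order $1/c^2$. Finally, $H'$ contains the minimally coupled spin independent terms of order $1/c^2$, and the flavor independent local spin-spin and tensor forces.

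Let $T>0$ be the mean internal kinetic energy, and put
\[
\Gamma=\langle r_{12}^2h(r_{12})\rangle<\infty,\qquad f_k=2\,\partial V/\partial x_k,\qquad h_k=h(\sqrt{x_k}).
\]

\medskip\noindent{\bf Theorem.} {\it To order $1/c^2$ the Hamiltonian (\ref{ham}) gives $\beta=\gamma=0$ and
\begin{equation}
\frac T{108}+\frac\Gamma6\;\le\; m\delta\;\le\;\frac T{36}+\frac{7\Gamma}{36}.
\label{main}
\end{equation}
Hence, to this order, $R-3/2=3\delta/[2(1+\kappa)]>0$. If $h_k\ge f_k/2$ everywhere, then
\begin{equation}
\frac T{54}+\frac\Gamma6\;\le\; m\delta\;\le\;\frac T{54}+\frac{7\Gamma}{36},
\label{half}
\end{equation}
and the lower bound is attained for harmonic forces. In particular, pure vector pair forces ($w=0$, $h_k=f_k$) give $7T/54\le m\delta\le4T/27$.}
\medskip

The proof first reduces $\delta$ to two expectation values and one mixing integral. Two lemmas then control that integral.

Let $\bv X$ and $\bv P$ be the center of mass and the total momentum. Define
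\[
\bv\rho_i=\bv r_i-\bv X,\quad \bv q_i=\bv p_i-\tfrac13\bv P,\quad \bv D=\sum_iQ_i\bv\rho_i,\quad \bv\Pi=\bv P-\sum_iQ_i\bv A(\bv X).
\]
The unitary transformation $\exp[i\bv D\cdot\bv A(\bv X)]$ gives (Eqs.~(32) and (33) of [6])
\[
\bv\pi_i\to\bv q_i+\tfrac13\bv\Pi+\tfrac12\bv D_i\times\bv B,\qquad \bv D_i=Q_i\bv\rho_i+\tfrac13\bv D .
\]
The spin dependent terms linear in $\bv\Pi$ have odd internal parity, so they act only in second order. There they give terms of order $1/c^4$ or $\Pi^2B$, which do not enter the moment at our order. We may therefore drop $\bv\Pi$. The kinetic energy then yields the orbital Zeeman term
\[
H_L=-\frac1{2m}\sum_iQ_i\,\bv\ell_i\cdot\bv B,\qquad \bv\ell_i=\bv\rho_i\times\bv q_i .
\]

The terms with $\kappa$ and $\zeta_i$ contribute in first order only to $\alpha$, which equals $1+\kappa+O(1/c^2)$. The leading spin Zeeman term does not act on the coordinates, so it cannot reach spatially excited states. The part of $H'$ linear in $\bv B$ averages to zero by rotation invariance. The term $H_L$ leads to states with $L=1$, which $H'$ cannot connect back to $L=0$. What remains is the part of $\bv O_i$ linear in $\bv B$, and the interference of $H_L$ with the spin-orbit force. Each contains a single spin, so $\beta=\gamma=0$.

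For the first of these, use $\langle\bv a\times(\bv b\times\bv B)\rangle=-\frac23\langle\bv a\cdot\bv b\rangle\bv B$, valid for vectors $\bv a,\bv b$ built from the coordinates. The contribution to the moment is
\[
\frac1m\sum_i\bv\sigma_i\Big\langle-\tfrac16\nabla_iV\cdot\bv D_i+\tfrac13\sum_{j\ne i}h(r_{ij})\,\bv r_{ij}\cdot(Q_i\bv\rho_i-Q_j\bv\rho_j)\Big\rangle .
\]
The virial theorem and the symmetry of $\psi$ give
\begin{equation}
\langle\bv\rho_i\cdot\nabla_iV\rangle=\langle x_3f_3\rangle=2T/3 .
\label{vir}
\end{equation}
Since $\sum_j\bv\rho_j=0$, it follows that $\langle\bv\rho_j\cdot\nabla_iV\rangle=-T/3$ for $j\ne i$. Exchanging $i$ and $j$ shows that $\langle h(r_{ij})\,\bv r_{ij}\cdot\bv\rho_j\rangle=-\Gamma/2$. The coefficient of $Q_j\bv\sigma_i$ with $j\neq i$ is therefore
\[
\delta^{(1)}=\frac1m\Big(\frac T{54}+\frac\Gamma6\Big).
\]

For the interference, take $\bv B$ along $z$ and let $G=(H_0-E)^{-1}$ on the complement of $\psi$. From now on $\bv O_j$ is evaluated at $\bv B=0$. Second order perturbation theory adds to the moment
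\[
-\frac1{m^2}\sum_{i,j}S_{ij}Q_i\sigma_{jz},\qquad S_{ij}={\rm Re}\,\langle G\ell_{iz}\psi\,|\,O_{jz}\psi\rangle .
\]
The off-diagonal $S_{ij}$ are all equal, and $\sum_iS_{ij}=0$ because $\psi$ has $L=0$. Thus the contribution to $\delta$ is $\delta^{(2)}=S_{33}/2m^2$.

Put $u_k=-2\,\partial\psi/\partial x_k$ and $\bv N=\bv r_{31}\times\bv r_{32}$. The vector $\bv N$ is invariant under cyclic permutations of the quarks. We have
\[
\nabla_3\psi=-u_2\bv r_{31}-u_1\bv r_{32},\qquad\nabla_3V=f_2\bv r_{31}+f_1\bv r_{32},
\]
together with their cyclic images. Using $\bv\rho_3=(\bv r_{31}+\bv r_{32})/3$ one finds
\[
\begin{gathered}
\bv\ell_3\psi=\tfrac i3\bv N(u_1-u_2),\qquad \bv O_3\psi=i\bv N\,\Omega,\\
\Omega=h_2(u_1-u_3)-h_1(u_2-u_3)+\tfrac12(f_1u_2-f_2u_1).
\end{gathered}
\]
The states with $L=1$, $L_z=0$ and even parity are exactly those of the form $N_zF(x_1,x_2,x_3)$. We can therefore define $\mathcal G$ and $\chi$ by
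\[
G(N_zF)=N_z\,\mathcal GF,\qquad \chi=\frac1m\,\mathcal G(u_1-u_2).
\]
Averaging over orientations replaces $N_z^2$ by $N^2/3$, so that
\begin{equation}
\delta^{(2)}=\frac1{18m}\int N^2\chi\,\Omega ,
\label{mix}
\end{equation}
where the integral runs over the internal coordinates.

\medskip\noindent{\bf Lemma 1.} {\it The exact ground state satisfies $u_k\ge0$ and $(x_2-x_1)(u_1-u_2)\ge0$.}
\medskip

The idea is to approximate $\psi$ by positive mixtures of Gaussians. A similar representation was used for the polaron by Mukherjee and Varadhan [10]. Call a function a mixture if it is a superposition, with positive weights, of
\[
\varphi_\lambda=\exp\big(-\tfrac12\textstyle\sum_k\lambda_kx_k\big),\qquad\lambda_k\ge0 .
\]

Free evolution in imaginary time preserves mixtures. Indeed, $\exp(\frac\tau2\sum_i\nabla_i^2)$ replaces the matrix $M$ of a Gaussian $\exp(-\frac12\sum M_{ij}\bv r_i\cdot\bv r_j)$ by $M(1+\tau M)^{-1}$. In our case it sends $\varphi_\lambda$ to $d^{-3/2}\varphi_{\lambda'}$, with
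\[
\lambda_k'=\frac{\lambda_k+\tau e_2}{d}\ge0,\qquad d=1+2\tau e_1+3\tau^2e_2 ,
\]
where $e_1=\lambda_1+\lambda_2+\lambda_3$ and $e_2=\lambda_1\lambda_2+\lambda_2\lambda_3+\lambda_3\lambda_1$.

Let $V_\epsilon$ be (\ref{pot}) with the arguments of $v$ and $w$ increased by $\epsilon>0$. Since $v'$ is completely monotone, so is $e^{-\tau v(x+\epsilon)}$. By Bernstein's theorem it is a positive superposition of exponentials $e^{-\lambda x/2}$ with $\lambda\ge0$ [11]. The same holds for $w$. Hence multiplication by $e^{-\tau V_\epsilon}$ also preserves mixtures.

Now start from $\exp(-\sum_kx_k)$ and take three limits in $L^2$. The Trotter product formula gives its evolution with the potential $V_\epsilon$. As $\epsilon\to0$ the potentials decrease to $V$, and monotone convergence of the quadratic forms gives its evolution with $H_0$. As the time tends to infinity, $e^{-t(H_0-E)}$ projects it onto a positive multiple of $\psi$. So $\psi$ is an $L^2$ limit of symmetric mixtures.

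Every mixture has $u_k\ge0$. A symmetric one is a positive superposition of sums $\varphi_\lambda+\varphi_{\tilde\lambda}$, where $\tilde\lambda$ has $\lambda_1$ and $\lambda_2$ exchanged. For such a sum
\[
u_1-u_2=(\lambda_1-\lambda_2)\,\varphi_{\tilde\lambda}\,\big[e^{(\lambda_1-\lambda_2)(x_2-x_1)/2}-1\big],
\]
which has the sign of $x_2-x_1$ or vanishes. Both inequalities are linear conditions on derivatives, so they survive the limits in the sense of distributions. Away from collinear configurations $\psi$ is smooth, and they hold pointwise. This proves Lemma 1.

\medskip\noindent{\bf Lemma 2.} {\it One has $(x_2-x_1)\chi\ge0$ and $|\chi|\le\psi/2$.}
\medskip

On the states $\Phi=N_z\xi(x_1,x_2,x_3)$ the operator $H_0-E$ has a positive lower bound. So, for real $F$, the function $\xi=\mathcal GF$ is the unique real minimizer of
\[
\langle\Phi|H_0-E|\Phi\rangle-2\int N_z^2\,\xi F .
\]
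Suppose that $F\ge0$, and replace $\xi$ by $|\xi|$. This changes neither $|\Phi|$ nor, almost everywhere, $|\nabla\Phi|$. The first term is therefore unchanged, while the second does not increase. By uniqueness, $\mathcal GF\ge0$.

Suppose instead that $F$ is odd under $x_1\leftrightarrow x_2$ and that $(x_2-x_1)F\ge0$. Then $\xi$ is also odd, and vanishes at $x_1=x_2$. The same argument applies to the replacement $\xi\to{\rm sign}(x_2-x_1)|\xi|$, and gives $(x_2-x_1)\mathcal GF\ge0$. With Lemma 1 this proves the first assertion.

For the second, note that $N_z$ is linear in each $\bv r_i$. Hence
\[
(H_0-E)(N_z\psi)=-\frac1m\sum_i\nabla_iN_z\cdot\nabla_i\psi=\frac2m\,N_z(u_1+u_2+u_3).
\]
This function is square integrable by the decay of $\nabla\psi$. Since $u_k\ge0$, so is each $N_zu_k$. It follows that
\[
\tfrac12\psi-\chi=\frac1m\mathcal G(2u_2+u_3)\ge0,\qquad \tfrac12\psi+\chi=\frac1m\mathcal G(2u_1+u_3)\ge0,
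\]
which proves Lemma 2.

To finish the proof of the theorem, define for $F=f$, $h$ or a linear combination of them
\[
\begin{gathered}
I[F]=\int N^2\chi\,(u_1-u_2)F_3,\qquad J=\int N^2\chi\,u_3(f_1-f_2),\\
K[F]=\int N^2\psi\,(u_1+u_2)F_3 .
\end{gathered}
\]
The two lemmas give
\begin{equation}
0\le I[F]\le\tfrac12K[F]\quad\text{if }F_3\ge0,\qquad\qquad 0\le J\le\tfrac12K[f].
\label{IJ}
\end{equation}
For $J\ge0$ I used that $f_1-f_2=2v'(x_1)-2v'(x_2)$ has the sign of $x_2-x_1$. For the upper bound I used $|f_1-f_2|\le f_1+f_2$, and relabeled the quarks to turn $u_3(f_1+f_2)$ into $f_3(u_1+u_2)$.

The integral $K$ is bounded by an integration by parts. Let $t$ be the squared distance of quark 3 from the line through quarks 1 and 2. Vary $t$ at fixed $\bv r_{12}$ and at fixed position along that line. Then $N^2=x_3t$, the measure is proportional to $dt$, and $\partial_tx_1=\partial_tx_2=1$. Therefore $\psi(u_1+u_2)=-\partial_t\psi^2$. If $F_3\ge0$ is nonincreasing in $t$,
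\[
K[F]\le\int x_3\,\psi^2\,\partial_t(tF_3)\le\langle x_3F_3\rangle .
\]
This applies to $h_3$, which does not depend on $t$, and to $f_3=2v'(x_3)+2w'(x_1+x_2+x_3)$. With (\ref{vir}),
\begin{equation}
K[h]\le\Gamma,\qquad K[f]\le2T/3 .
\label{K}
\end{equation}
These estimates also show that every term in (\ref{mix}) converges absolutely, even for the Coulomb potential.

Now put $F=h-f/2$. Direct substitution shows that
\[
\begin{gathered}
\Omega=F_3(u_1-u_2)+\tfrac12u_3(f_1-f_2)-Z,\\
Z=F_1(u_2-u_3)+F_2(u_3-u_1)+F_3(u_1-u_2).
\end{gathered}
\]
The function $Z$ is invariant under cyclic permutations. The three cyclic images of $\chi$ add up to zero, because those of $u_1-u_2$ do. So $Z$ drops out of (\ref{mix}), and
\begin{equation}
m\delta=\frac T{54}+\frac\Gamma6+\frac1{18}\,I[h-f/2]+\frac J{36}.
\label{exact}
\end{equation}
By (\ref{IJ}) and (\ref{K}), $I[h]$ lies in $[0,\Gamma/2]$, while $I[f]$ and $J$ lie in $[0,T/3]$. This gives (\ref{main}).

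If $h\ge f/2$, the last two terms of (\ref{exact}) are nonnegative. Their sum is at most
\[
\tfrac1{36}K[h-f/2]+\tfrac1{72}K[f]=\tfrac1{36}K[h]\le\Gamma/36 ,
\]
which gives (\ref{half}). For harmonic forces $u_1=u_2$, so $\chi=0$ and the lower bound is attained. For pure vector forces $\Gamma=2T/3$ by (\ref{vir}). The theorem is proved.

Morpurgo's remark that a constituent model need not give 3/2 thus becomes a stronger one: at this order no model of the class (\ref{ham}) gives 3/2, at any quark mass. This holds even without vector exchange or spin-spin forces. For a potential $r^p/p$ with a fixed vector fraction, scaling gives $\delta\propto m^{-2(p+1)/(p+2)}$, and the theorem shows that the coefficient is positive. For linear confinement the deviation therefore varies as $m^{-4/3}$.

I turn now to QCD. This step relies on the standard power counting of nonrelativistic QCD [12,13], and has that level of rigor. Let $u$, $d$ and $s$ have a common mass $m\gg\Lambda_{QCD}$, with no lighter quarks, and let $\alpha_s=\alpha_s(m)$. The baryons are Coulomb bound states with velocities of order $\alpha_s$, so order $1/c^2$ means order $\alpha_s^2$. In a color singlet, one gluon exchange between two quarks acts like an attractive one photon exchange of strength $a=2\alpha_s/3$. The Breit Hamiltonian in an external field (Eqs.~(18) and (19) of [6]) then has the form (\ref{ham}), with
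\[
v(x)=-a/\sqrt x,\qquad w=0,\qquad h(r)=a/r^3 .
\]

The other QCD effects leave $R$ unchanged at order $\alpha_s^2$. Hard loops on a single quark line give $\kappa=O(\alpha_s)$, which at this order affects only $\alpha$. The non-Abelian potential of order $\alpha_s^2/mr^2$ is spin independent and belongs to $H'$. Loop corrections to $V$ and $h$ change $\delta$ by a relative amount $O(\alpha_s\ln\alpha_s)$. A photon on a closed quark loop requires three gluons, and its effect cancels among $u$, $d$ and $s$. Gluons with energy comparable to the binding energy do not contribute before order $\alpha_s^3$. Nonperturbative terms are powers of $\Lambda_{QCD}/m\alpha_s^2$, which fall faster than any power of $\alpha_s$.

The pure vector case of the theorem applies, with $T=-E$. It remains to bound $E$, which is elementary; the lower bound obtained below is that of Hall and Post [14]. The function $\phi=\exp[-\frac12ma(r_{12}+r_{23}+r_{31})]$ satisfies
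\[
H_0\phi=-\tfrac14ma^2\,(3+\cos\theta_1+\cos\theta_2+\cos\theta_3)\,\phi ,
\]
where the $\theta_k$ are the angles of the quark triangle. The sum of the cosines is at most 3/2. Taking the scalar product with $\psi>0$ gives $E\ge-\frac98ma^2$.

In the state $\phi$ the mean kinetic energy is $\frac14ma^2\langle3+\sum_k\cos\theta_k\rangle_\phi=-\langle H_0\rangle_\phi$. Hence $\langle H_0\rangle_\phi=-\frac32a\langle1/r_{12}\rangle_\phi$. Write $r_{ij}=y_i+y_j$ with $y_i\ge0$. The weight becomes $r_{12}r_{23}r_{31}\exp(-2ma\sum_iy_i)\,d^3y$, and one finds $\langle1/r_{12}\rangle_\phi=5ma/7$. The variational principle gives $E\le-\frac{15}{14}ma^2$. Therefore
\[
\frac5{36}a^2=\frac7{54}\cdot\frac{15}{14}\,a^2\;\le\;\delta\;\le\;\frac4{27}\cdot\frac98\,a^2=\frac16a^2 .
\]
With $R-3/2=3\delta/2$ and $a^2=4\alpha_s^2/9$, this is (\ref{qcd}).

So QCD approaches 3/2 from above, and only logarithmically in the quark mass. At the physical masses $R=1.46$. If the moments vary continuously with the masses, $g_3$ must change sign on the way from one regime to the other. In [1] such a crossing was inferred from a Pad\'e fit to lattice data; here it follows from the measured moments and the asymptotic behavior of QCD. The lattice moments of [15], at the flavor symmetric point with $m_\pi\approx800$~MeV, give $R=1.54(2)$ if their errors are taken as independent. This lies on the predicted side, though that mass is too small for (\ref{qcd}) to be quantitative.

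The theorem does not predict the physical ratio, since the expansion in $1/c^2$ is poor for light quarks. Nor does it cover the $Y$-shaped string, flavor dependent forces, or two-body currents other than those in (\ref{ham}). It does restrict the origin of the cancellation proposed in [2]. In the class (\ref{ham}), at order $1/c^2$, there is no $\beta+4\gamma$ to cancel $\delta$, and confinement, gluon exchange and orbital mixing cannot cancel one another within $\delta$. The observed negative $g_3$ must come from higher orders or from interactions outside the class, such as the pion cloud of [1].

Finally, the result gives a definite form to the test with the $\Delta^+$ suggested in [2]. By (\ref{gp}), throughout the class and in heavy quark QCD,
\[
\frac{\mu(\Delta^+)}{\mu(p)}-1=\frac43\Big(R-\frac32\Big)>0
\]
at leading order. The equality only expresses $\beta=\gamma=0$; the sign is what the theorem adds. The GP fit at the physical masses [4] has instead $\delta<0$ and $\mu(\Delta^+)<\mu(p)$. If that fit is right, $\mu(\Delta^+)-\mu(p)$ must also change sign as the quarks become heavy. A lattice calculation at masses where the $\Delta$ is stable could test the predicted sign directly.

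\vskip 12pt
{\small\parindent0pt\parskip2pt
[1] D.B. Leinweber, A.W. Thomas and R.D. Young, Phys. Rev. Lett. 86 (2001) 5011, hep-ph/0101211.

[2] G. Morpurgo, hep-ph/0107049.

[3] G. Morpurgo, Phys. Rev. D 40 (1989) 2997.

[4] G. Dillon and G. Morpurgo, hep-ph/0011202, Sect.~4.

[5] R.A. Hegstrom, Phys. Rev. A 7 (1973) 451.

[6] A. Wienczek, M. Puchalski and K. Pachucki, arXiv:1407.4935.

[7] A.J. Buchmann, E. Hern\'andez and A. Faessler, Phys. Rev. C 55 (1997) 448, nucl-th/9610040.

[8] P. Ha and L. Durand, Phys. Rev. D 58 (1998) 093008, hep-ph/9804382, Sect.~II; see also hep-ph/9609495.

[9] D. Gromes, Z. Phys. C 26 (1984) 401.

[10] C. Mukherjee and S.R.S. Varadhan, Comm. Pure Appl. Math. 73 (2020) 350.

[11] W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II (Wiley, 1971), Sect.~XIII.4.

[12] N. Brambilla, A. Vairo and T. R\"osch, Phys. Rev. D 72 (2005) 034021.

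[13] N. Brambilla, Y. Jia and A. Vairo, Phys. Rev. D 73 (2006) 054005, hep-ph/0512369.

[14] R.L. Hall and H.R. Post, Proc. Phys. Soc. 90 (1967) 381.

[15] A. Parre\~no et al. (NPLQCD Collaboration), arXiv:1609.03985, Table II.
\par}
\end{document}
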